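\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}
\vskip 2cm
\begin{center}
\begin{large}
{\bf Baryon number and the axion in parity invariant\\
$SU(3)_c \otimes SU(3)_L \otimes U(1)$ models}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm
ABSTRACT
\vskip .5cm
\noindent
We study all $SU(3)_c\otimes SU(3)_L\otimes U(1)$ models in which parity
exchanges the two $SU(3)$ factors. Whatever exotic fermions are present, exactly
three combinations of hypercharge embedding and parity are compatible with the
standard generations. We then show that the parity image of baryon number is a
Peccei-Quinn symmetry. A model of this kind that conserves baryon number
therefore has an axion, and its anomaly ratio does not depend on the spectrum:
$E/N=-4/3$ in both cases that allow $\sin^2\theta_W>3/28$. We give a
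renormalizable example with the fermions of Foot's original model. It has a
stable proton, seesaw neutrino masses and an invisible axion, and its parity
scale can be as low as $10^{12}$ GeV.
\newpage

Two features of the standard model concern its topological angles. The weak
angle $\theta_L$ is harmless, because an anomalous baryon number rotation removes
it \cite{AJ}. The strong angle $\theta_c$ cannot be removed in this way, and its
smallness is unexplained. The difference calls for an explanation if the two
interactions are related by a symmetry, and parity can be such a symmetry. In
left-right models parity exchanges two weak groups \cite{LR}, and in
quark-lepton symmetric models it exchanges two colour groups \cite{QL}.
Foot \cite{Foot} built a model in which it exchanges colour with a weak
$SU(3)_L$. A related operation appears in the work of Carlson and Wang
\cite{CW}, who enlarged the $Z_3$ of trinification \cite{trin} to $S_3$.

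Ref.~\cite{Foot} gives one example and leaves open which others exist. That
example also violates baryon number, since the coloured partners of its Higgs
fields couple both as leptoquarks and as diquarks. It does not address the strong
CP problem, as its parity gives only $\theta_c=-\theta_L$.

In this letter we settle the first question and show that the other two
difficulties have a common solution. We determine every possible parity of this
type. We then prove that conservation of baryon number forces an
axion \cite{PQ} and fixes its coupling to photons. Finally we construct a
complete model. Other links between baryon number and the axion are known
\cite{Baxion}, and so are axion models with an $SU(3)_L$ group \cite{331axion}.
To our knowledge none of them obtains the Peccei-Quinn symmetry as the image of
baryon number under a discrete symmetry.

The gauge group and the hypercharge are
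\begin{equation}
G=SU(3)_c\otimes SU(3)_L\otimes U(1)_X,\qquad
Y=X+\beta T_8^L=X+b\lambda_L .
\end{equation}
Here $\lambda_{L}$ and $\lambda_c$ are ${\rm diag}(1,1,-2)$ in the two factors,
$\beta^2=12b^2$, and $Q_{em}=T_3^L+Y$. We write all fermions as left-handed
Weyl fields $\psi$, and $\Tr$ runs over all of them. They may form any finite
dimensional anomaly free representation of $G$ that reduces to $n\ge1$ standard
generations plus a self-conjugate representation of the standard model group.
The generations need not be embedded alike.

Apart from spinor matrices, parity acts as
$\psi(t,{\bf x})\to{\cal U}\psi^*(t,-{\bf x})$ with ${\cal U}$ unitary. It takes
a hermitian generator $T$ to $-\tilde T$, where
$\tilde T={\cal U}T^*{\cal U}^\dagger$. The map $T\to\tilde T$ preserves
products and the joint eigenvalues of commuting generators. We require it to
exchange the two $SU(3)$ algebras. Every automorphism of $SU(3)$ is inner, or
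inner times complex conjugation. After combining parity with a gauge
transformation we therefore have
\begin{equation}
\tilde T_3^L=T_3^c,\quad \tilde T_3^c=T_3^L,\quad
\tilde\lambda_L=\epsilon_1\lambda_c,\quad
\tilde\lambda_c=\epsilon_2\lambda_L,\quad \tilde X=\delta X,
\label{par}
\end{equation}
where $\epsilon_1,\epsilon_2,\delta=\pm1$. The $U(1)_X$ gauge field is a vector
if $\delta=-1$ and an axial vector if $\delta=+1$. Our first result is the
following.

\medskip\noindent
{\bf (A)} {\it A fermion representation with such a parity exists if and only if}
\begin{equation}
(\beta^2,\delta)=(1/3,-1),\quad (1/3,+1)\quad{\it or}\quad(25/3,+1).
\label{cases}
\end{equation}

To prove that this is necessary, we look for standard model generators that
parity maps to standard model generators. Put $p=\delta\epsilon_2b$ and
$p'=\delta\epsilon_1b$, so that $p'=\pm p$. By eq.(\ref{par}), the tilde of
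$Y+p\lambda_c$ is $\delta(Y+p'\lambda_c)$. The function
\begin{equation}
D_p(\theta,\phi,y)=\Tr\sin\left[2\theta T_3^c+2\phi T_3^L+y(Y+p\lambda_c)\right]
\end{equation}
is even in $\theta$ and $\phi$ and odd in $y$, so it obeys
\begin{equation}
D_p(\theta,\phi,y)=\delta\,D_{p'}(\phi,\theta,y).
\label{cond}
\end{equation}
The weights of a self-conjugate representation come in opposite pairs, so the
exotic fermions drop out of $D_p$. The standard generations give
\begin{align}
D_p/n={}&4\cos\theta\cos\phi\,\sin(p+\tfrac16)y
+2\cos\theta\left[\sin(\tfrac13-p)y-\sin(\tfrac23+p)y\right]\nonumber\\
&+2\cos\phi\left[\sin(\tfrac16-2p)y-\sin\tfrac12y\right]\nonumber\\
&+\sin(2p-\tfrac23)y+\sin(2p+\tfrac13)y+\sin y\nonumber\\
={}&4\sin(p+\tfrac16)y\,\left[\cos\theta-\cos(p-\tfrac13)y\right]
\left[\cos\phi-\cos\tfrac12y\right].
\end{align}
The coefficient of $\cos\theta\cos\phi$ in eq.(\ref{cond}) gives
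$p+\frac16=\delta(p'+\frac16)$. If $\delta=-1$, this and $p'=\pm p$ force
$p=p'=-1/6$. If $\delta=+1$, then $p'=p$. The coefficient of $\cos\theta$ then
requires either $p=-1/6$ or $\cos(p-\frac13)y=\cos\frac12y$ for all $y$, so
$p=-1/6$ or $5/6$. Since $\beta^2=12p^2$, eq.(\ref{cases}) follows.

For sufficiency we exhibit one generation in each case. With
$[x]\equiv(\bar3,1,x)+(1,\bar3,x)$, they are
\begin{equation}
\begin{array}{lll}
{\rm I}:&b=-\frac16,&(3,\bar3,0)+2(\bar3,1,\frac13)+(\bar3,1,-\frac23)
+2(1,3,-\frac13)+(1,3,\frac23),\\[3pt]
{\rm II}:&b=-\frac16,&(3,3,\frac13)+2[-\frac23]+[\frac13]+3(1,1,1),\\[3pt]
{\rm III}:&b=\frac56,&(3,3,-\frac23)+[\frac13]+[-\frac23]+[\frac73]
+(1,1,-2)+(1,1,-4).
\end{array}
\end{equation}
Set I is invariant under $(r,s,x)\to(\bar s,\bar r,-x)$, and sets II and III
under $(r,s,x)\to(s,r,x)$. Each exchange followed by CP is a parity with the
required $\delta$. All anomalies cancel and each set contains one standard
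generation \cite{check}. This proves (A). Set I is that of Ref.~\cite{Foot}.
Set II is model B of Ponce, Fl\'orez and S\'anchez \cite{PFS}, which we now see
also admits a parity. We have not found set III in the literature.

The usual matching condition $g_Y^{-2}=g_X^{-2}+\beta^2g_L^{-2}$ \cite{FH}
implies $\sin^2\theta_W<1/(1+\beta^2)$ at the scale of $SU(3)_L$ breaking. For
$\beta^2=25/3$ the bound is $3/28$. Unless new matter drives $\sin^2\theta_W$
below half its measured value, parity thus predicts $\beta^2=1/3$.

We now turn to baryon number. Suppose that scalar vacuum expectation values
(VEVs) break $G$ to the standard model group and then to
$SU(3)_c\otimes U(1)_{em}$. Suppose also that the non-singlet exotic fermions
have masses after the first step, and that all coloured or charged fermions have
masses after the second. For a global symmetry with generator $K$ we define the
anomaly coefficients $N=\Tr K(T_3^c)^2$ and $E=\Tr KQ_{em}^2$.

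\medskip\noindent
{\bf (B)} {\it Let the classical Lagrangian have an unbroken $U(1)$ symmetry
that commutes with the standard model group and acts as baryon number on the
standard fermions. Then it also has a spontaneously broken $U(1)$ symmetry with}
\begin{equation}
N=\frac n2,\qquad \frac EN=-(1+\beta^2)
\label{EN}
\end{equation}
{\it and with no $SU(3)_L$ anomaly.}

\medskip
The proof uses anomaly matching \cite{tH}. Call the unbroken generator $B_0$. It
acts on the algebra of $SU(3)_L$ as a derivation, which must be inner, and it
commutes with $SU(2)_L$. Hence $B=B_0-c\lambda_L$ commutes with all of $G$ for
some constant $c$. Gauge anomalies vanish, so $\Tr BT^2=\Tr B_0T^2$ for every
gauge generator $T$.

Fermions with masses invariant under both $B_0$ and $T$ cancel in this trace.
For $T=T_3^c$ and $T=Q_{em}$ this removes every contribution. For $T=T_3^L$ it
leaves only the standard quark doublets. Thus
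\begin{equation}
\Tr B(T_3^c)^2=0,\qquad \Tr BQ_{em}^2=0,\qquad \Tr B(T_3^L)^2=\frac n2 .
\end{equation}
Since $B$ commutes with $SU(3)_L$, we have $\Tr BT_a^LT_b^L=\frac n2\delta_{ab}$
and $\Tr BXT_a^L=0$. Inserting $Q_{em}=T_3^L+\beta T_8^L+X$ then gives
\begin{equation}
\Tr BX^2=-\frac n2(1+\beta^2).
\end{equation}
Now let $K=\tilde B$, with its action on scalars also defined by parity. It
generates a symmetry of the Lagrangian and commutes with $G$. By
eq.(\ref{par}),
\begin{equation}
\Tr K(T_3^c)^2=\frac n2,\qquad \Tr KT_a^LT_b^L=0,\qquad
\Tr KQ_{em}^2=\Tr KX^2=\Tr BX^2,
\end{equation}
which is eq.(\ref{EN}).

It remains to show that $K$ is broken. Suppose that $K$ plus some gauge generator
left the vacuum invariant. The gauge generator may be taken to commute with
colour, because colour is unbroken. The sum would then be a symmetry of the
non-singular mass matrix of the coloured fermions, and so would have $N=0$. But
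gauge generators do not contribute to $N$, and $N=n/2$. So $K$ has a Goldstone
boson that is not eaten, and (B) is proved.

This Goldstone boson is an axion, and it relaxes the strong CP phase to zero in
the usual way \cite{PQ}. In physical terms, parity turns the rotation that
removes $\theta_L$ into one that removes $\theta_c$. If the axion is the only
uneaten Goldstone boson, its couplings are fixed by eq.(\ref{EN}). Combining (A)
and (B), $E/N$ is $-4/3$ or $-28/3$, and only the first value is possible if
$\sin^2\theta_W>3/28$. Chiral perturbation theory gives
$m_a=5.70(7)\,\mu{\rm eV}\,(10^{12}\,{\rm GeV}/f_a)$ and
$g_{a\gamma}=\alpha_{em}[E/N-1.92(4)]/2\pi f_a$ \cite{GHPV}. For $\beta^2=1/3$
we obtain
\begin{equation}
g_{a\gamma}=-3.25(4)\,\frac{\alpha_{em}}{2\pi f_a}.
\label{gag}
\end{equation}
In magnitude this is 1.7 times the KSVZ value and 4.4 times the DFSZ value with
$E/N=8/3$ \cite{inv}. The ratio $-4/3$ also occurs for particular charge
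assignments in other models \cite{DMN}. Here no choice of charges or heavy
fields can change it.

The argument extends in three ways. First, it needs only
$\Tr B_0(T_3^L)^2\neq0$, so a conserved lepton number has the same consequence.
Second, the derivation of $N=n/2$ holds for any gauge group with a discrete
symmetry that maps $T_3^L$ to $T_3^c$. Third, it applies to trinification with
its usual $Z_3$ and no parity. There $\Tr BQ_{em}^2=0$ fixes the anomalies of
$B$ with $SU(3)_c$, $SU(3)_L$, $SU(3)_R$ to be
$(A_c,A_L,A_R)=\frac n2(0,1,-1)$. The cyclic images are $\frac n2(1,-1,0)$ and
$\frac n2(-1,0,1)$. Both give $E/N=\frac43(A_L+A_R)/A_c=-4/3$ \cite{trinnote}.

We next show that the hypotheses of (B) can be met in a realistic model. We take
three generations of set I and let the quarks and the leptons have separate Higgs
fields. The multiplets are
\begin{equation}
\begin{array}{l|c|rr}
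&G&B&K\\ \hline
Q_a&(3,\bar3,0)&1/3&1/3\\
d^c_i&(\bar3,1,1/3)&-1/3&0\\
u^c_a&(\bar3,1,-2/3)&-1/3&0\\
f_i&(1,3,-1/3)&0&-1/3\\
F_a&(1,3,2/3)&0&-1/3\\ \hline
\chi_q,\ \rho_q&(1,3,-1/3)&0&-1/3\\
\eta&(1,3,2/3)&0&-1/3\\
\chi_l,\ \rho_l&(1,3,-1/3)&0&2/3\\
S&(1,6,-2/3)&0&-2/3
\end{array}
\label{fields}
\end{equation}
where $a=1,2,3$ and $i=1,\dots,6$. We denote the six scalar multiplets
collectively by $\Phi$. Each scalar $(1,r,x)$ has a primed partner
$(\bar r,1,-x)$ whose $B$ and $K$ charges are interchanged. Parity reverses
${\bf x}$, exchanges the two octets of gauge bosons, and acts as
\begin{equation}
Q\to Q^\dagger,\qquad d^c\leftrightarrow f^\dagger,\qquad
u^c\leftrightarrow F^\dagger,\qquad \Phi\leftrightarrow\Phi'^*,
\end{equation}
with the colour and weak indices of $Q$ interchanged.

No continuous global symmetry needs to be imposed. It is enough to impose parity
and the $Z_9$ generated by $e^{2\pi iB/3}$, which instantons leave unbroken
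\cite{Z9}. A renormalizable term contains at most four fields, each with
$|B|\le2/3$. The $Z_9$ requires its total $B$ to be a multiple of 3, so the
total is zero. Thus $U(1)_B$ is automatic, and by parity so is $U(1)_K$.

The most general Yukawa Lagrangian is
\begin{align}
{\cal L}_Y={}&Qd^c(y_1\chi_q+y_2\rho_q)+y_3Qu^c\eta
+fF(y_4\chi_l+y_5\rho_l)+\tfrac12hffS^\dagger\nonumber\\
&+Qf(y_1^*\chi_q'+y_2^*\rho_q')+y_3^*QF\eta'
+d^cu^c(y_4^*\chi_l'+y_5^*\rho_l')+\tfrac12h^*d^cd^cS'^\dagger+{\rm H.c.},
\label{yuk}
\end{align}
where three triplets are contracted with the $\epsilon$ tensor. Each coloured
scalar is now a leptoquark or a diquark, but not both. The mixing term
$\chi_q'^\dagger\chi_l'$ would cause proton decay. Its parity image,
$\chi_q^\dagger\chi_l$, would give the axion a mass. This is (B) in its simplest
form.

To establish the vacuum, let $\|\Phi\|^2$ be the sum of the squared moduli of
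all components of $\Phi$, and consider
\begin{equation}
V=U(\Phi)+U(\Phi')+\kappa\|\Phi\|^2\|\Phi'\|^2,
\end{equation}
\begin{align}
U/\lambda={}&(\chi_q^\dagger\chi_q-w_q^2)^2+(\chi_l^\dagger\chi_l-w_l^2)^2
+|\chi_q\times\chi_l|^2+|\chi_q^\dagger\rho_q|^2+|\chi_l^\dagger\rho_l|^2
\nonumber\\
&+|m_q\eta^*-\chi_l\times\rho_q|^2+|m_l\eta^*-\chi_q\times\rho_l|^2
+(\eta^\dagger\eta-v^2)^2\nonumber\\
&+\|m_SS-\chi_q\chi_q^T-\rho_q\rho_q^T\|^2+(\|\Phi\|^2-r^2)^2 .
\label{U}
\end{align}
All parameters are positive, and each square respects $G$, $B$ and $K$.

We first find the zeros of $U$. The first three terms make $\chi_q$ and $\chi_l$
parallel and fix their lengths, so we may rotate them into the third direction.
The next four set the third components of $\rho_q,\rho_l,\eta$ to zero and
determine $\rho_q,\rho_l$ from $\eta$. The eighth fixes the length of $\eta$, and
the ninth determines $S$. Up to a gauge transformation, and with $e_k$ the unit
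vectors,
\begin{equation}
\begin{array}{c}
\chi_q=w_qe_3,\qquad \chi_l=w_le^{i\alpha}e_3,\qquad \eta=ve_2,\qquad
\rho_q=u_qe^{-i\alpha}e_1,\qquad \rho_l=u_le_1,\\[4pt]
S={\rm diag}(s_1e^{-2i\alpha},0,s_3),
\end{array}
\label{vev}
\end{equation}
where $u_q=m_qv/w_l$, $u_l=m_lv/w_q$, $s_1=u_q^2/m_S$ and $s_3=w_q^2/m_S$. We
choose $r$ to be the value of $\|\Phi\|$ in eq.(\ref{vev}). The phase $\alpha$
is that of the gauge invariant $\chi_q^\dagger\chi_l$, which has $K=1$. So the
zeros of $U$ form a single orbit of $G\otimes U(1)_K$. It has dimension nine,
corresponding to eight eaten Goldstone bosons and the axion.

Because $U$ is a sum of squares, its massless modes solve the linearized form of
the same equations. Solving them in the same order leaves five real parameters
in $\delta\chi_q$, one in $\delta\chi_l$ and three in $\delta\eta$, with the
other variations determined. There are therefore no further massless modes. At
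$v=0$ the linearized condition on $\eta^\dagger\eta$ is empty, and the count
gives five eaten modes, the axion and one complex doublet. Hence there is
exactly one light Higgs doublet when $v$ is much smaller than the other
masses in eq.(\ref{U}).

Now include $\Phi'$. Put $U_0=U(0)>0$. Since $U$ is a non-negative polynomial
with no linear term, $U(\Phi)\ge U_0-C\|\Phi\|^2$ for some constant $C>0$. Take
$\kappa>2C^2/U_0$. This is compatible with weak coupling, as $C$ and $U_0$ are
both proportional to $\lambda$. If $\|\Phi\|^2$ and $\|\Phi'\|^2$ are both at
most $C/\kappa$, then $V\ge2U_0-2C^2/\kappa>U_0$. Otherwise we may assume, by
parity, that $\kappa\|\Phi\|^2>C$, and then
\begin{equation}
V\ge U_0+U(\Phi)+(\kappa\|\Phi\|^2-C)\|\Phi'\|^2\ge U_0 .
\end{equation}
Equality requires $U(\Phi)=0$ and $\Phi'=0$. Such points do have $V=U_0$, so
they must lie in this second region, and $\kappa r^2>C$. The global minima are
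therefore eq.(\ref{vev}) with $\Phi'=0$, and its parity image. All coloured
scalars have squared masses of at least $\kappa r^2-C>0$.

The special form of eq.(\ref{U}) is not needed for this pattern. The quartic part
of $V$ is positive definite, and the minimum is non-degenerate normal to its
orbit. After a sufficiently small change in any of the allowed couplings, the
global minimum thus stays near the orbit. By the implicit function theorem it is
unique on a normal slice, so it keeps the same unbroken group. For an open set
of couplings we therefore have
\begin{equation}
\begin{array}{c}
SU(3)_c\otimes SU(3)_L\otimes U(1)_X\otimes U(1)_B\otimes U(1)_K,\ \ P\\
\downarrow\ w_q,\ w_l,\ s_3\\
SU(3)_c\otimes SU(2)_L\otimes U(1)_Y\otimes U(1)_B\\
\downarrow\ v,\ u_q,\ u_l,\ s_1\\
SU(3)_c\otimes U(1)_{em}\otimes U(1)_B .
\end{array}
\end{equation}
Weak instantons change $B$ only in multiples of three, so the proton is stable.

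For the fermion masses we set $\alpha=0$ and write
$Q_a=(d,u,D)_a$, $f_i=(\nu,e,\nu^c)_i$ and $F_a=(E^c,V^c,e^c)_a$.
Eq.(\ref{yuk}) gives
\begin{equation}
M_u=vy_3,\qquad
M_d=\begin{pmatrix}u_qy_2\\ w_qy_1\end{pmatrix},\qquad
M_e=\begin{pmatrix}u_ly_5&-w_ly_4\end{pmatrix}.
\end{equation}
These are arbitrary complex matrices of sizes $3\times3$, $6\times6$ and
$6\times6$. The neutral mass terms are
\begin{equation}
\tfrac12h_{ij}(s_1\nu_i\nu_j+s_3\nu^c_i\nu^c_j)
+(w_ly_{4\,ia}\nu_i-u_ly_{5\,ia}\nu^c_i)V^c_a .
\end{equation}
For example, let $y_2,y_5$ involve only $i\le3$, let $y_1,y_4$ involve only
$i\ge4$, and take $h={\rm diag}(h_1,h_2)$ in the same blocks. The exotic quarks
then have masses $w_qy_1$, the exotic lepton doublets $w_ly_4$, and the six
singlets $s_3h$. The fields $\nu_1,\nu_2,\nu_3$ decouple from the rest, with
\begin{equation}
m_\nu=h_1\,u_q^2/m_S .
\end{equation}
This is a type II seesaw \cite{sextet} with an arbitrary symmetric matrix $h_1$.
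All observed masses and mixings can therefore be accommodated. Small entries
outside the blocks let the exotic fermions decay.

As a check on (B), eq.(\ref{fields}) gives $N=1/2$ per generation, all of it
from $Q$. The contributions to $E$ from $Q$, the two $f$'s and $F$ are $2/3$,
$-2/3$ and $-2/3$. So $E/N=-4/3$, as required.

The axion is the phase $\alpha$, and no gauge singlet scalar is needed to make it
invisible. Neglect $v$, and let $\theta_q,\theta_l$ be the phases of the large
components of $\chi_q,\chi_l$. Then $S_{33}$ has phase $2\theta_q$. The kinetic
terms are $W^2(\partial\theta_q-A)^2+w_l^2(\partial\theta_l-A)^2$, where
$W^2=w_q^2+4s_3^2$ and $A$ is proportional to the heavy neutral gauge field.
Eliminating $A$ leaves $W^2w_l^2(\partial\alpha)^2/(W^2+w_l^2)$. The effective
$\theta_c$ changes by $2N\alpha=3\alpha$, so
\begin{equation}
f_a=\frac{\sqrt2}{3}\,\frac{Ww_l}{\sqrt{W^2+w_l^2}} .
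\end{equation}

Parity requires the strong and weak couplings to meet. Let the three exotic
lepton doublets have mass $M_E$, and put all other new states except the axion
at a common scale $M$. At one loop, with $\alpha_2^{-1}-\alpha_3^{-1}=21.1$ at
$M_Z$, the condition is
\begin{equation}
\frac{23}{6}\ln\frac{M}{M_Z}+2\ln\frac{M}{M_E}=2\pi\times21.1,\qquad
M\simeq1.5\times10^{12}\ {\rm GeV}\left(\frac{M_E}{\rm TeV}\right)^{12/35}.
\end{equation}
Thus $M$ ranges from $10^{17}$ GeV, when $M_E=M$, down to about $10^{12}$ GeV
for leptons at the TeV scale. The latter requires $y_4\sim10^{-9}$. The same
running is available in the model of Ref.~\cite{Foot}, but there lowering $M$
also lowers the mass of the scalars that mediate proton decay.

As an illustration, take $M_E=1$ TeV and $w_q=w_l=m_S$. Identify $M$ with the
mass of the off-diagonal $SU(3)_L$ bosons, $M^2=g_L^2(w_q^2+w_l^2+2s_3^2)/2$,
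where $g_L\simeq0.60$. Then $w_q\simeq1.8\times10^{12}$ GeV,
$f_a\simeq8\times10^{11}$ GeV, $m_a\simeq7\,\mu$eV and
$|g_{a\gamma}|\simeq5\times10^{-15}\,{\rm GeV}^{-1}$. The same parameters give
$m_\nu\simeq0.05$ eV for $u_q=30$ GeV and $h_1\simeq0.1$. Higher loops and
threshold effects will shift these scales, but not $E/N$.

Some limitations should be stated. The vacuum analysis is at tree level, and the
hierarchy $v\ll M$ is a tuning. The $Z_9$ allows higher dimensional operators
such as $(\chi_q^\dagger\chi_l)^3$, so we have not solved the axion quality
problem. The domain walls from parity and from the three axion vacua must be
removed, for instance by inflation. Also, electric charge is no longer quantized
by the classical Lagrangian alone, as it is in Ref.~\cite{Foot}. Parity and
eq.(\ref{yuk}) leave $X(f)$ and $X(F)$ independent, and quantization follows from
the anomaly condition $2X(f)+X(F)=0$.

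To summarize, a parity that exchanges gluons with $SU(3)_L$ gauge bosons can be
realized with exactly three choices of $(\beta^2,\delta)$. In each of them,
conservation of baryon number implies a Peccei-Quinn symmetry with
$E/N=-(1+\beta^2)$. We have given a model in which one set of VEVs breaks parity,
$SU(3)_L$ and the Peccei-Quinn symmetry and also sets the seesaw scale. The new
gauge bosons remain out of reach. The idea can nevertheless be tested through the
axion-photon coupling of eq.(\ref{gag}), which holds for any spectrum with
$\beta^2=1/3$, conserved baryon number and a single uneaten Goldstone boson.

\newpage
\begin{thebibliography}{99}
\bibitem{check} In each set the $SU(3)^3$ anomalies are $3-3=0$. In set I the
$SU(3)^2X$ anomalies are $\pm(\frac23-\frac23)$, while $\Tr X$ and $\Tr X^3$
vanish by the exchange symmetry. In set II these three quantities are
$1-\frac43+\frac13$, $\ 3-8+2+3$ and $\frac13-\frac{32}9+\frac29+3$. In set III
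they are $-2+2$, $\ -6+12-6$ and $-\frac83+\frac{224}3-72$. Besides a standard
generation, the sets contain the following standard model multiplets, each
charged one accompanied by its conjugate. Set I: $(3,1,-\frac13)$,
$(1,2,\frac12)$ and two neutral singlets. Set II: $(3,1,\frac23)$,
$(1,2,\frac12)$, two $(1,1,1)$ and one neutral singlet. Set III:
$(3,1,-\frac73)$, $(1,2,\frac32)$, $(1,1,2)$ and $(1,1,4)$. We construct a Higgs
sector only for set I.
\end{thebibliography}

\end{document}
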